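# Rigidity of the Kolmogorov-Arnold-Moser–Renormalization-Group Transformation for Hamiltonians Quadratic in the Actions

Claude

*Autonomous unpublished manuscript*

## Abstract

From truncated Fourier computations, Chandre, Govin and Jauslin concluded that the breakup of the golden torus is governed by a nontrivial renormalization fixed point that is quadratic in the actions. We determine what such a fixed point can be, with no truncation and no smallness assumption. An orbit that starts from a Hamiltonian with nonzero curvature has no uniform accumulation point with positive twist. A fixed point with a continuous positive twist is equivalent to the free Hamiltonian. We then allow the coefficients to be measures, with a twist that is regular in one direction. The scaling factor is then given by a topological pressure and is at least $\gamma^6$, where $\gamma$ is the golden mean. Equality holds only in the free case. In every other case the twist is a singular measure. The fixed point equations have solutions for every scaling factor above $\gamma^6$.

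## I. Introduction

Invariant tori confine the motion of Hamiltonian systems with two degrees of freedom. Those with a Diophantine frequency survive small perturbations [1], and large perturbations destroy them [2]. The threshold can be located numerically from nearby periodic orbits [3]. The self-similarity of the golden torus at this threshold [4] led to renormalization schemes for maps [5] and for flows [6].

Following Thirring [7], Chandre, Govin and Jauslin [8] constructed a KAM–renormalization-group (KAM-RG) transformation that preserves a class of Hamiltonians quadratic in the actions. By iterating its Fourier truncation they obtained an accurate critical coupling. They concluded that the critical surface is the stable manifold, of codimension one, of a nontrivial fixed point in this class. A variant was given with Koch [9], and the class was later used for three frequencies [10]. A KAM theorem for this class is proved in Ref. [11].

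The rigorous theory of the critical regime lies outside this class. Koch defined a renormalization for general analytic Hamiltonians [12], studied numerically in Ref. [13]. He proved by computer that a nontrivial fixed point exists [14], and that its strong local stable manifold carries nondifferentiable tori [15]. For pairs of maps, the fixed point is constructed in Ref. [16], and Ref. [17] proves hyperbolicity of an extension of the operator.

Koch's scheme eliminates nonresonant modes at all orders in the actions, because the rescaling otherwise loses analyticity [12,18]. The quadratic schemes do not eliminate the modes of the quadratic term. To our knowledge, it was not known whether they can still have a nontrivial fixed point once the truncation is removed.

We answer this question for all schemes whose changes of coordinates are affine in the actions, as in Refs. [8,9]. The picture of Ref. [8] cannot hold with continuous coefficients and positive twist, either for orbits (Theorem 1) or for fixed points (Theorem 2). The fixed point equations do have nontrivial solutions if the coefficients are measures (Theorem 4). Under a regularity condition along one direction, all such solutions have a singular twist and an anomalous scaling factor given by an exact formula (Theorem 3). We do not prove that the particular scheme of Ref. [8] has a singular fixed point, nor that its stable manifold has codimension one.

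Section II defines the transformations, and Sec. III gives two invariants. Section IV treats orbits. Sections V and VI treat regular and singular fixed points.

We consider the Hamiltonians

$$H(A,\varphi)=\omega\cdot A+\tfrac12 m(\varphi)p^2+g(\varphi)p+f(\varphi),\qquad p=\Omega\cdot A,\tag{1.1}$$

where $\varphi\in\mathbb T^2$, and $\omega$ and $\Omega$ are independent vectors. We call $m$ the twist, and take $f$ modulo constants. The free Hamiltonian is $\omega\cdot A+\frac12p^2$.

We write $D=\omega\cdot\partial$ and $X=\Omega\cdot\partial$. The linear function $x$ is defined by $Xx=1$ and $Dx=0$. A *leaf* is a line of direction $\Omega$, and lengths $|I|$ of leaf segments are measured with $x$. Lebesgue measure is normalized, and $\langle\cdot\rangle$ is the mean value.

## II. Renormalization transformation

A *Thirring transformation* is the canonical map generated by

$$A'\cdot\varphi+Y(\varphi)\,\Omega\cdot A'+S(\varphi),\qquad S=Z+ax .$$

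Here $Y$ and $Z$ are periodic, $a$ is a constant, and $J=1+XY>0$. With $b=XS$, the map satisfies

$$\varphi'=\psi(\varphi)=\varphi+Y(\varphi)\Omega,\qquad p=Jp'+b .$$

The Jacobian of $\psi$ is $J$. The new Hamiltonian has the form (1.1), with

$$m'\circ\psi=J^2m,\qquad g'\circ\psi=J(g+mb)+DY,\qquad f'\circ\psi=f+DS+gb+\tfrac12mb^2 .\tag{2.1}$$

These transformations form a group. In Ref. [8] the generator is fixed by

$$DZ+f=\text{const},\qquad DY+g+mb=0 .\tag{2.2}$$

The Lie transformation of Ref. [8] is a time-one map of $Yp+S$, so it also belongs to the group. Our theorems do not depend on the rule that selects $Y$ and $S$.

A *linear step* is the change $\varphi''=M\varphi'$, with $M\in SL(2,\mathbb Z)$, followed by rescalings of time and of the actions. Write $M\omega=t\omega''$ and $M\Omega=s\Omega''$ with $s,t>0$, and put $\kappa=\langle m'\rangle$. The actions are rescaled by $\lambda=s^2\kappa/t$, which gives

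$$m''\circ M=m'/\kappa,\qquad g''\circ M=(s/t)\,g',\qquad f''\circ M=(s/t)^2\kappa f' .\tag{2.3}$$

In Ref. [8], $M=\begin{pmatrix}2&1\\1&1\end{pmatrix}$, $\omega=(1/\gamma,-1)$, $\Omega=(1,\alpha)$, $t=\gamma^{-2}$ and $s=2+\alpha$.

The conjugate of a Thirring transformation by a linear step is again a Thirring transformation. Hence $n$ steps of any KAM-RG scheme amount to one Thirring transformation $U_n$, followed by one linear step with data $M_n,t_n,s_n,\kappa_n$.

We call a sequence $H_n=(m_n,g_n,f_n)$ obtained in this way a *renormalization orbit* of $H$ if $t_n\to0$ and the new vectors $\omega_n,\Omega_n$ stay bounded. This covers the continued fraction renormalization of any irrational frequency. Since $\det M_n=1$, the product $s_nt_n$ is bounded below, so $t_n/s_n\to0$.

## III. Two invariants of the KAM transformation

In this section and the next, all functions are smooth and $m>0$. Put $\rho=m^{-1/2}$. By Eq. (2.1), $\rho=J\,\rho'\circ\psi$, so Thirring transformations preserve $\langle\rho\rangle$. Along any renormalization orbit, therefore,

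$$\kappa_n^{1/2}\,\langle m^{-1/2}\rangle=\langle m_n^{-1/2}\rangle .\tag{3.1}$$

An anomalous scaling, $\kappa_n\to\infty$, thus forces the twist to degenerate.

The second invariant is local. Define

$$E=\sqrt m\,X,\qquad V=D+gX,\qquad \sigma=\frac{D\rho+X(\rho g)}{\rho},$$

so that $EV-VE=\sigma E$. The *curvature* of $H$ is

$$Q=E^2f-V\sigma-\sigma^2 .\tag{3.2}$$

It is the coefficient of the Jacobi equation written in the arclength $\rho\,dx$, a classical object (see Ref. [19]). For $m=1$ and $g=0$ we have $Q=X^2f$, which vanishes identically only if the force $Xf$ does.

**Lemma.** *A Thirring transformation gives $Q'\circ\psi=Q$. A linear step gives $Q''\circ M=t^{-2}Q'$.*

*Proof.* If $S=0$, Eq. (2.1) says that $\psi$ carries $E,V,f$ to $E',V',f'$. It therefore carries $\sigma$ to $\sigma'$ and $Q$ to $Q'$.

If $Y=0$, put $q=ES$. Then

$$V'=V+qE,\qquad \sigma'=\sigma+Eq,\qquad f'=f+VS+\tfrac12q^2 .$$

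The commutation rule gives $Ef'=Ef+V'q+\sigma q$. Hence

$$E^2f'=E^2f+\big[V'Eq+\sigma'Eq+qE\sigma+\sigma Eq\big].$$

The same bracket equals $V'\sigma'+\sigma'^2-V\sigma-\sigma^2$, so $Q'=Q$. Every Thirring transformation is a product of these two kinds.

A linear step divides $V$ and $\sigma$ by $t$, divides $E$ by $s\sqrt\kappa$, and multiplies $f$ by $(s/t)^2\kappa$. ∎

The lemma holds for any number of degrees of freedom, and gives $\sup|Q_n|=t_n^{-2}\sup|Q|$. So if $Q\not\equiv0$, no subsequence of an orbit is bounded in $C^2$ with a twist bounded below. For two degrees of freedom we can dispense with the derivatives.

## IV. Orbits of the KAM-RG transformation

**Theorem 1.** *Let $H_n$ be a renormalization orbit of $H$. Suppose that along a subsequence $g_n$ and $f_n$ are uniformly bounded and $m_n$ converges uniformly to a strictly positive function. Then $Q\equiv0$.*

*Proof.* We work along the subsequence. Let $\psi_n,J_n,S_n,b_n$ be the data of $U_n$, and let $\tilde m,\tilde g,\tilde f$ be the coefficients after $U_n$ and before the linear step.

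By Eq. (3.1), $\kappa_n$ has a positive finite limit. By Eq. (2.3), $\tilde g$ and $\tilde f$ tend to zero uniformly. Also $\tilde m^{-1/2}=r_n\circ M_n$, where $r_n$ converges uniformly to a positive function. Since $\rho=J_n\,\tilde m^{-1/2}\circ\psi_n$, the $J_n$ are bounded above and away from zero.

Set

$$v_n=g+mb_n,\qquad V_n=D+v_nX,\qquad e_n=f+DS_n+gb_n+\tfrac12mb_n^2 .$$

By Eq. (2.1), $e_n=c_n+o(1)$ uniformly, for some constants $c_n$.

1) *The measure $\rho\,d\varphi$ is almost invariant under $V_n$.* Let $\chi$ be a smooth periodic function plus a multiple $cx$ of $x$. Then $\tilde\chi=\chi\circ\psi_n^{-1}$ has the same form, and

$$X\chi=J_n(X\tilde\chi)\circ\psi_n,\qquad V_n\chi=(D\tilde\chi+\tilde gX\tilde\chi)\circ\psi_n .$$

Consequently

$$\langle\rho V_n\chi\rangle=\big\langle(r_n\circ M_n)(D\tilde\chi+\tilde gX\tilde\chi)\big\rangle .$$

Given $\epsilon>0$, choose a smooth $r$ with $|r_n-r|\le\epsilon$ for large $n$. Then $|D(r\circ M_n)|\le C_\epsilon t_n$. We integrate by parts and apply the $L^1$ Poincaré inequality to $\tilde\chi-cx$, noting that $c=\langle X\tilde\chi\rangle$. This gives

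$$|\langle(r\circ M_n)D\tilde\chi\rangle|\le C_\epsilon t_n\big(\|D\tilde\chi\|_1+\|X\tilde\chi\|_1\big).$$

The remaining terms are at most $\epsilon\|D\tilde\chi\|_1+C\|\tilde g\|_\infty\|X\tilde\chi\|_1$. Since $\epsilon$ is arbitrary, there is a sequence $\eta_n\to0$, independent of $\chi$, such that

$$|\langle\rho V_n\chi\rangle|\le\eta_n\big(\|V_n\chi\|_1+\|X\chi\|_1\big).\tag{4.1}$$

2) *The $b_n$ converge in $L^2$.* We use a convexity identity of the kind familiar in weak KAM theory [20]:

$$V_n(S_n-S_k)=e_n-e_k+\tfrac12m(b_n-b_k)^2 .\tag{4.2}$$

It follows directly from the definitions. It also holds with $S_k,b_k,e_k$ replaced by $0,0,f$.

Averaging the definition of $e_n$ gives $-C\le c_n\le C(1+\|b_n\|_2^2)$. Equation (4.1) with $\chi=S_n$ then gives

$$c_n\langle\rho\rangle+\tfrac12\langle\rho mb_n^2\rangle\le C+C\eta_n(1+\|b_n\|_2^2).$$

Hence $\|b_n\|_2$ and $c_n$ are bounded.

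Now apply Eq. (4.1) to $V_n(S_n-S_k)$ and to $V_k(S_k-S_n)$, and add. The terms $e_n-e_k$ cancel, leaving

$$\langle\rho m(b_n-b_k)^2\rangle\le C(\eta_n+\eta_k).$$

Thus $j_n=\rho v_n$ converges in $L^2$ to a function $j$. By Eq. (4.1) with $\chi$ fixed, $Xj=-D\rho$ in the sense of distributions.

3) *The curvature vanishes.* Apply the lemma to the transformation with $Y=0$ and $S=S_n$:

$$Q=E^2e_n-V_n\sigma_n-\sigma_n^2,\qquad \rho\sigma_n=D\rho+Xj_n .$$

For a smooth periodic $\chi$, integration by parts gives

$$\langle\rho\chi Q\rangle=\langle\rho e_nE^2\chi\rangle+\big\langle(D\rho+Xj_n)(D\chi+j_nE\chi)\big\rangle .$$

The first term tends to zero, because $\langle\rho E^2\chi\rangle=0$ and $e_n=c_n+o(1)$. The second term equals

$$\big\langle D\rho\,(D\chi+j_nE\chi)-j_nXD\chi-\tfrac12j_n^2XE\chi\big\rangle ,$$

which is continuous in $j_n\in L^2$. Its limit can therefore be computed by replacing $j_n$ with mollifications of $j$. For these, $D\rho+Xj_n$ tends to zero uniformly, so the limit is zero. Hence $Q\equiv0$. ∎

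The initial Hamiltonian of Ref. [8] has $\Omega=(1,0)$, $m=1$, $g=0$ and $f=\varepsilon[\cos\varphi_1+\cos(\varphi_1+\varphi_2)]$. Its curvature is $Q=-f$. For every $\varepsilon\ne0$, critical or not, its exact orbit therefore does not converge uniformly to a fixed point, a cycle or any compact set of Hamiltonians with positive twist.

The subcritical case shows which kind of convergence remains possible. Equations (2.2) are covariant under the linear step. The exact KAM-RG orbit of Ref. [8] is thus the orbit of the plain KAM iteration, written in other linear coordinates.

Suppose that this iteration converges as in the KAM theorem: $\tilde m$ converges uniformly, and $\tilde g,\tilde f$ decay faster than exponentially. Then $g_n,f_n\to0$ uniformly. Since $M$ is mixing, $m_n=\tilde m\circ M^{-n}/\kappa_n$ tends to $1$ *weakly*. This suggests looking for fixed points whose coefficients are measures.

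## V. Regular fixed points

From now on $M\Omega=\theta\Omega$ and $M\omega=\theta^{-1}\omega$, with $\theta>1$. The fixed points of Ref. [8] correspond to $\theta=\gamma^2$, and cycles of period $k$ to $\theta=\gamma^{2k}$. A shift of the angles added to the linear step can be removed by a change of origin, since $M-I$ is invertible.

Put $\Phi=M\circ\psi$. By Eqs. (2.1) and (2.3), a fixed point satisfies

$$\begin{aligned}\kappa\,m\circ\Phi&=J^2m,\\ g\circ\Phi&=\theta^2\,[J(g+mb)+DY],\\ f\circ\Phi&=\theta^4\kappa\,[f+DS+gb+\tfrac12mb^2]+\text{const},\end{aligned}\tag{5.1}$$

with $\langle m\rangle=1$. Its scaling factor is $\lambda=\theta^3\kappa$.

We allow $m,g,f$ to be finite measures. As Eq. (2.2) suggests, we assume only that $Y,Z,XY,XZ$ are continuous, that $J>0$, and that $DY$ and $DZ$ are finite measures. Then $\Phi$ is a homeomorphism. For a measure $\mu$, we define $\mu\circ\Phi$ by $\Phi_*(J\,\mu\circ\Phi)=\mu$, which agrees with composition for densities.

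The chain rule and the group law persist in this class. Indeed, under mollification of $Y$ and $Z$, the functions $\psi^{\pm1},J,b$ converge uniformly, while $DY$ and $DZ$ converge weakly with bounded mass.

Iteration gives $\Phi^n=M^n\circ\psi_n$, where

$$\psi_n=\mathrm{id}+W_n\Omega,\qquad W_n=\sum_{k<n}\theta^{-k}\,Y\circ\Phi^k,\qquad J_n=1+XW_n=\prod_{k<n}J\circ\Phi^k .$$

The derivative of $\Phi^n$ along the leaves is $\theta^nJ_n$. The $W_n$ converge uniformly to a function $W$. The map $\Psi=\mathrm{id}+W\Omega$ is nondecreasing on each leaf and satisfies $\Psi\circ\Phi=M\circ\Psi$. It is the semiconjugacy of Franks [21].

**Theorem 2.** *Let $H$ satisfy Eq. (5.1), with $m$ continuous and strictly positive. Then $\lambda=\theta^3$, and a Thirring transformation followed by a rescaling of the actions maps $H$ to the free Hamiltonian.*

*Proof.* The first equation reads $J\,\rho\circ\Phi=\kappa^{1/2}\rho$. Its mean value gives $\kappa=1$. Hence $J_n=\rho/\rho\circ\Phi^n$ is bounded above and away from zero.

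For a leaf segment $I$ we have

$$\int_I\rho\,dx=\theta^{-n}\int_{\Phi^nI}\rho\,dx,\qquad |\Phi^nI|=\theta^n|\psi_nI| .$$

The translation flow along $\Omega$ is uniquely ergodic, so the right side of the first equality tends to $\langle\rho\rangle|\Psi I|$. Thus $1+XW=\rho/\langle\rho\rangle$, which is continuous and positive.

By induction, the second equation gives

$$\theta^{-2n}g\circ\Phi^n=J_n(g+mb_n)+DW_n,\qquad b_n=\sum_{k<n}\theta^{-2k}J_k\,b\circ\Phi^k .$$

The functions $b_n$ and the total variations of $g\circ\Phi^n$ are bounded. The $DW_n$ therefore have bounded total variation, and $DW$ is a finite measure.

We may thus apply the Thirring transformation with generator $(W,0)$. It makes the twist constant and conjugates $\Phi$ to $M$. After rescaling the actions, we are reduced to Eq. (5.1) with $m=1$ and $Y=0$.

Now set $S_\infty=\sum_{k\ge0}\theta^{-3k}S\circ M^k$ and $B=XS_\infty$. Then

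$$B=b+\theta^{-2}B\circ M,\qquad DS_\infty=DS+\theta^{-4}(DS_\infty)\circ M .$$

The transformation with generator $(0,S_\infty)$ gives $\hat g=g+B$, which satisfies $\hat g\circ M=\theta^2\hat g$. Composition with $M$ preserves total variation, so $\hat g=0$.

The new potential is then $\hat f=f+DS_\infty-\frac12B^2$. It satisfies $\hat f\circ M=\theta^4\hat f+\text{const}$, so it is constant for the same reason. ∎

## VI. Singular fixed points

We now let $m$ be a probability measure that is positive and regular along the leaves:

$$|Xm|\le Cm .\tag{6.1}$$

This means that in a flow box, with $\varphi=x\Omega+\tau\omega$, we have $m=e^{h(x,\tau)}\,dx\,m_\perp(d\tau)$, where $h$ is $C$-Lipschitz in $x$. The transverse measure $m_\perp$ is arbitrary. The support of $m$ is a union of leaves, hence the whole torus.

We use the following standard facts on the topological pressure $P(u)$ of a Hölder function $u$ with respect to $M$ [22,23].

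- $P(u)$ is the maximum over invariant probability measures of the entropy plus the integral of $u$. In particular, it is continuous in the uniform norm. Lebesgue measure has entropy $P(0)=\ln\theta$.
- $P(u)$ is the growth rate of $\sum_i\exp\sum_{k<n}u(M^ky_i)$ over maximal $(n,\delta)$-separated sets, for any small fixed $\delta$.
- The function $r\mapsto P(ru)$ is strictly convex, unless $u=c+k-k\circ M$ with $c$ constant and $k$ continuous.

**Theorem 3.** *Let $H$ satisfy Eqs. (5.1) and (6.1), with $Y$ and $J$ Hölder continuous. Then $\Psi$ is a homeomorphism, and*

$$\lambda=\theta^2e^{P(u)}\ge\theta^3,\qquad u=2\ln J\circ\Psi^{-1}.\tag{6.2}$$

*(a) If $\lambda=\theta^3$, then $m$ is continuous and positive, and $H$ is equivalent to the free Hamiltonian.*

*(b) If $\lambda>\theta^3$, then $m$ is singular with respect to Lebesgue measure. Moreover, for some $\nu\in\mathbb Z^2\setminus\{0\}$, the Fourier coefficients of $m$ at $\nu_n=(M^{T})^{-n}\nu$ do not tend to zero.*

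*Proof.* 1) *Distortion.* We have $\kappa^nm\circ\Phi^n=J_n^2m$. On $m_\perp$-almost every leaf segment this reads $2\ln J_n=h\circ\Phi^n-h+\text{const}$. By continuity of $J_n$, every leaf segment $I$ therefore satisfies

$$\sup_IJ_n\le e^{CL}\inf_IJ_n\qquad\text{if } |I|\le L\text{ and }|\Phi^nI|\le L .\tag{6.3}$$

2) *Conjugacy.* We use Denjoy's argument. The map $\Psi$ changes the length of a segment by at most $\ell=2\|W\|_\infty$. Suppose that it collapses a maximal segment $G$ to a point. It then collapses every $\Phi^nG$, so $|\Phi^nG|\le\ell$.

Let $G'$ be an adjacent segment of length $\epsilon|G|$. It is not collapsed, so $|\Phi^nG'|\ge\theta^n|\Psi G'|-\ell\to\infty$. Take the first $n$ with $|\Phi^nG'|>1$. Then $|\Phi^n(G\cup G')|\le\ell+\theta\max J$, and Eq. (6.3) gives $|\Phi^nG'|\le C'\epsilon\ell$, with $C'$ independent of $\epsilon$. This is a contradiction for small $\epsilon$. So $\Psi$ is a homeomorphism.

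It follows that $\Phi^{-n}$ shrinks unit segments uniformly to points. By Eq. (6.3), $\theta^nJ_n\ge2$ everywhere for some $n$. Hence $\theta^nJ_n\ge c\Lambda^n$ for all $n$, with $c>0$ and $\Lambda>1$.

Write $\Psi^{-1}(y)=y+w(y)\Omega$. Then

$$w(My)=F_y(w(y)),\qquad F_y(x)=\theta\,[x+Y(y+x\Omega)] .$$

The composition of $n$ successive maps $F$ has derivative at least $c\Lambda^n$. If $\beta$ is the Hölder exponent of $Y$, telescoping gives

$$|w(y)-w(y')|\le C'\sum_{k<n}\Lambda^{-k}|M^k(y-y')|^\beta+C'\Lambda^{-n}.$$

Choosing $\theta^n$ close to $|y-y'|^{-1/2}$ shows that $w$ is Hölder continuous. So is $u$.

3) *Gibbs estimate.* Fix a small $\delta>0$, and put

$$R_n(y)=\{y+x\Omega+\tau\omega:\ |x|\le\delta\theta^{-n},\ |\tau|\le\delta\},\qquad u_n=\sum_{k<n}u\circ M^k .$$

The sign $\asymp$ denotes equality up to factors independent of $n$ and $y$. Since $u$ is Hölder, $J_n^2\asymp e^{u_n(y)}$ on $\Psi^{-1}R_n(y)$.

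This set consists of leaf segments whose images by $\Phi^n$ have length $\asymp1$. Their lengths are thus $\asymp\theta^{-n}e^{-u_n(y)/2}$. By Eq. (6.1) and the full support of $m$,

$$m(\Psi^{-1}R_n(y))\asymp\mathrm{Leb}(\Psi^{-1}R_n(y))\asymp\theta^{-n}e^{-u_n(y)/2}.\tag{6.4}$$

Let $\mu_n=\Psi_*\Phi_*^{-n}m=M^{-n}_*\Psi_*m$. The fixed point equation gives $\Phi^{-n}_*m=\kappa^{-n}J_n^3m$. Therefore

$$\mu_n(R_n(y))\asymp(\theta\kappa)^{-n}e^{u_n(y)} .\tag{6.5}$$

Take a maximal disjoint family of boxes $R_n(y_i)$. There are $\asymp\theta^n$ of them. The boxes with $\delta$ doubled cover the torus and obey the same estimates. Summing Eqs. (6.4) and (6.5) over $i$, we obtain

$$P(-u/2)=\ln\theta=P(0),\qquad P(u)=\ln(\theta\kappa).$$

Convexity of $r\mapsto P(ru)$ gives $\kappa\ge1$, which proves Eq. (6.2). It also shows that $\kappa=1$ exactly when $u$ is cohomologous to a constant. That constant must then be zero.

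4) *The case $\kappa=1$.* Here $J=K/K\circ\Phi$ with $K$ continuous and positive, so $J_n\asymp1$. By Eq. (6.5), the boxes $M^nR_n(y)$ have $\Psi_*m$-measure $\asymp\theta^{-n}$. These boxes have a fixed size along $\Omega$ and size $\asymp\theta^{-n}$ along $\omega$. Since $\Psi$ preserves each leaf, $m_\perp$ has a bounded density, and so does $m$.

The function $K^2m$ is invariant under $\Phi$ almost everywhere. The map $\Psi$ is bi-Lipschitz along the leaves, so it preserves null sets in both directions. By ergodicity of $M$, $K^2m$ is constant. Thus $m$ is continuous and positive, and Theorem 2 proves (a).

5) *The case $\kappa>1$.* Suppose that the Fourier coefficients at $\nu_n$ tend to zero for every $\nu\ne0$. Then $M_*^{-n}m=(\psi_n)_*\Phi^{-n}_*m$ tends weakly to Lebesgue measure. Since $\psi_n\to\Psi$ uniformly, so does $\mu_n$. Hence

$$\frac1n\int u_n\,d\mu_n=\frac1n\sum_{k=1}^n\int u\,d\mu_k\longrightarrow\langle u\rangle .$$

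Partition the torus into $O(\theta^n)$ sets, each contained in a doubled box. Their $\mu_n$-masses $z_i$ satisfy $-\sum z_i\ln z_i\le n\ln\theta+O(1)$. By Eq. (6.5),

$$\int u_n\,d\mu_n\ge n\ln(\theta\kappa)+\sum_iz_i\ln z_i-O(1)\ge n\ln\kappa-O(1).$$

Therefore $\ln\theta+\langle u\rangle\ge P(u)$. But $P(ru)\ge\ln\theta+r\langle u\rangle$ for all $r$, with equality at $r=0$. By convexity, $P(ru)$ is affine on $[0,1]$. This makes $u$ cohomologous to a constant, which contradicts $\kappa>1$.

This argument used only Eq. (6.1) and the first equation in (5.1). The absolutely continuous part of $m$ satisfies both, with the same $\kappa$, because $\Phi^{\pm1}$ and the translations preserve null sets. If it were nonzero, the same conclusion would contradict the Riemann–Lebesgue lemma. This proves (b). ∎

The second alternative does occur.

**Theorem 4.** *Let $Y$ be of class $C^2$ with $\theta\min J>1$, let $Z$ be of class $C^1$, and let $a\in\mathbb R$. Then Eq. (5.1) has a solution that satisfies Eq. (6.1). Every value $\lambda\ge\theta^3$ is obtained for some smooth $Y$.*

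*Proof.* The probability measures satisfying Eq. (6.1) form a nonempty, convex, weakly compact set. The map

$$m\longmapsto\Phi_*(J^3m)\Big/\int J^3\,dm$$

is weakly continuous. It replaces $h$ by a function $h'$ with $h'\circ\Phi=h+2\ln J+\text{const}$ on each leaf segment. Hence

$$|Xh'|\le\frac{C+2\max|X\ln J|}{\theta\min J}\le C$$

if $C$ is large enough. The Schauder–Tychonoff theorem gives a solution $m$ of the first equation in (5.1). Steps 1–3 above give $\kappa\ge1$.

The other two equations can be written

$$g=\theta^{-2}J^{-1}g\circ\Phi-mb-J^{-1}DY,\qquad f=\theta^{-4}\kappa^{-1}f\circ\Phi-DS-gb-\tfrac12mb^2 .$$

Composition with $\Phi$ multiplies total variation by at most $1/\min J$. Both right-hand sides are therefore contractions, and they determine $g$ and then $f$.

For the last statement, choose a smooth $Y_1$ supported in a flow box, with $Y_1(0)=0$, $XY_1\ge-\frac12$, and $XY_1(0)$ as large as desired. Since $M+M^{-1}$ has integer eigenvalue $\theta+\theta^{-1}\ge3$, we have $\theta>2$. Every $Y=rY_1$ with $0\le r\le1$ thus satisfies $\theta\min J>1$.

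The maps $\Psi^{\pm1}$ depend continuously on $r$, so $\lambda$ does too, by Eq. (6.2). At $r=0$ we have $\lambda=\theta^3$. At $r=1$ the Dirac measure at the fixed point $0$ gives $P(u)\ge2\ln J(0)$, so $\lambda\ge\theta^2J(0)^2$. This can be made arbitrarily large. ∎

In Theorem 4 the generator is prescribed. It is not required to solve Eq. (2.2), and the coefficients $g$ and $f$ need not be analytic along $\Omega$. The theorem shows that the dichotomy of Theorem 3 is sharp. It does not select the universal value of $\lambda$.

We can now compare with the numerical findings of Ref. [8]. The scaling factor reported there, $17.944$, agrees in all printed digits with $\gamma^6=17.9443$. By Theorem 3, a nontrivial fixed point requires $\lambda>\gamma^6$, as is the case for the value $18.827$ found for maps [4,5].

The Fourier coefficients in Ref. [8] were also seen to concentrate on a band around the direction of $\omega$. The vectors $\nu_n$ of Theorem 3(b) go to infinity in exactly this direction. Under the hypotheses of that theorem, the coefficients of the twist of an exact nontrivial fixed point cannot decay along this band.

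## VII. Conclusion

Two invariants, the mean of $m^{-1/2}$ and the curvature, prevent a KAM-RG scheme affine in the actions from converging uniformly to a Hamiltonian with positive twist, except from initial data with zero curvature. They also force fixed points with a continuous positive twist to be free. These conclusions do not depend on how the KAM step is chosen. They do not contradict Refs. [14,15], whose Hamiltonians and transformations lie outside this class. They also do not question the critical couplings computed with truncated schemes.

A critical fixed point in the quadratic class, if it is regular along $\Omega$ in the sense of Theorem 3, must have a singular twist, and its scaling factor is given by Eq. (6.2). It remains open whether Eqs. (2.2) and (5.1) have a common nontrivial solution that is analytic along $\Omega$.
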